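\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[Quotients of the cylinder in higher dimension]{COMPACTIFIABLE QUOTIENTS OF THE CYLINDER IN HIGHER DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension $n$, the compact complex manifolds of algebraic dimension zero having a Zariski open subset uniformised by $\DD^{n-1}\times\CC$. For $n=2$ this is due to Brunella. For $n\ge 3$ we show that they all come from number fields.
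\end{abstract}

\maketitle

\section{Introduction}

This paper deals with compact connected complex manifolds $X$, of dimension $n\ge 2$, in which some Zariski open subset $U$ has universal covering
$$\widetilde U=\DD^{n-1}\times\CC .$$
The main case is the one where the algebraic dimension $a(X)$ is zero.

For surfaces this case was settled by Brunella \cite[Th.1.1, Cor.1.1]{Brun}. One finds the Inoue surfaces \cite{Ino1} and, up to blow-ups, the Inoue-Hirzebruch surfaces \cite{Ino2} and the Kato surfaces of intermediate type. His proof counts rational curves and then applies the theorem of Dloussky, Oeljeklaus and Toma \cite{DOT}. A proof that all minimal class VII surfaces with $b_2>0$ are Kato surfaces has recently appeared \cite{Open} \cite{Li}, and it supersedes this part of the two-dimensional theory. These methods are specific to surfaces.

In higher dimension, examples come from arithmetic. Set $s=n-1$. Let $K$ be a number field with exactly $s+1$ archimedean places, given by real embeddings $\tau_1,\dots,\tau_s$ and by one more embedding $\tau$, real or not. Let $M\subset K$ be a {\it full module}, i.e. a finitely generated subgroup spanning $K$ over $\QQ$. Let $A$ be a group of totally positive units which preserves $M$ and has finite index among all units. Then $M\rtimes A$ acts on $\HH^s\times\CC$, where $\HH\simeq\DD$ is the upper half-plane, by
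$$z_i\mapsto\tau_i(\alpha)z_i+\tau_i(m),\qquad w\mapsto\tau(\alpha)w+\tau(m).$$
The quotient is a manifold $V(M,A)$. If $\tau$ is not real it is compact, and it is an {\bf Oeljeklaus-Toma manifold} \cite{OeTo}. If $\tau$ is real, the function ${\rm Im}\,w\cdot\prod{\rm Im}\,z_i$ is proper on $V(M,A)$, which has two ends. Each end is a Hilbert modular cusp \cite{Frei}, and by adding two points we get a compact normal space $\overline V(M,A)$, which we call a {\bf double cusp}. For $n=2$ its minimal resolution is an Inoue-Hirzebruch surface. For constructions of this kind in higher dimension, see Sankaran \cite{Sank} and also \cite{BaO1}.

One could expect a third family, generalising the Kato surfaces of intermediate type. We prove that it does not exist.

\begin{theorem}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$, and let $U\subset X$ be a Zariski open subset uniformised by $\DD^{n-1}\times\CC$. Then $a(X)=0$ if and only if $\pi_1(U)$ is virtually solvable. When this holds:
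\begin{enumerate}
\item[(i)] {\rm (Brunella)} if $n=2$, then $X$ is an Inoue surface, or a possibly blown up Inoue-Hirzebruch or intermediate Kato surface;
\item[(ii)] if $n\ge3$, then $U$ has a finite unramified Galois covering isomorphic to some $V(M,A)$. Either $X=U$ is finitely covered by an Oeljeklaus-Toma manifold, or $X$ is a desingularisation of the quotient of a double cusp by a finite group acting freely outside the cusps.
\end{enumerate}
\end{theorem}

By the first assertion, every $V(M,A)$ does occur. Statement (i) is quoted from \cite{Brun}. The rest is proved here, and uses neither \cite{Brun} nor \cite{Open} \cite{Li}.

The deck transformations are arbitrary biholomorphisms, so they act on the factor $\CC$ with coefficients which are unknown holomorphic functions on $\DD^{n-1}$. This is the main difficulty, and the main difference with arithmeticity results in a Riemannian setting, such as those of Flamencourt and Zeghib \cite{FlZe}. To our knowledge, (ii) is new even when $U=X$.

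The proof has four steps. An amenability argument shows that $\pi_1(U)$ is virtually solvable. The poles of certain pluriharmonic functions along $X\setminus U$ then restrict its action on $\HH^s$. Next we exclude infinitely divisible groups of translations, like the group $\ZZ[1/k]$ of an intermediate Kato surface, by applying the Schwarz lemma to ratios of disjoint graphs. Finally a small divisors argument makes the action affine. It would be interesting to know whether the polydisc can be replaced by any bounded symmetric domain.

The same method describes the case of positive algebraic dimension.

\begin{corollary}\label{corol}
Let $X$ and $U$ be as in the first sentence of Theorem \ref{main}, and set $k=\min\{a(X),n-1\}$. Up to a finite unramified covering, $U$ has a holomorphic submersion with connected fibres onto a quotient $B$ of $\DD^k$ of finite volume, and:
\begin{enumerate}
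\item[(i)] if $k=n-1$, the fibres are $\CC$, $\CC^*$ or elliptic curves;
\item[(ii)] if $k=n-2$, the general fibre is Zariski open in one of the surfaces of Theorem \ref{main}(i);
\item[(iii)] if $k\le n-3$, then $U$ is a product $B\times V(M,A)$.
\end{enumerate}
\end{corollary}

\section{First reductions}

Write $U=(\DD^{n-1}\times\CC)/\Gamma$. After blowing up, we may suppose that $D=X\setminus U$ is a simple normal crossing divisor, possibly empty. A finite covering of $U$ extends to a ramified covering of $X$ (Grauert-Remmert), whose resolutions have the same algebraic dimension as $X$. So we may pass to finite index subgroups of $\Gamma$.

Fix on $U$ a hermitian metric {\it of Poincar\'e type}: near each point of $D$ it is equivalent to the Poincar\'e metric of a chart $(\DD^*)^l\times\DD^{n-l}$. It is complete and has finite volume. By the Schwarz lemma, any holomorphic map from $\widetilde U$ to the hyperbolic disc has bounded differential.

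By Liouville's theorem, each $\gamma\in\Gamma$ can be written
\begin{equation}\label{form}
(z,w)\mapsto(\gamma z,\ a_\gamma(z)w+b_\gamma(z)),
\end{equation}
where $z\mapsto\gamma z$ is an automorphism of $\DD^{n-1}$. We replace $\Gamma$ by the normal subgroup which does not permute the discs. Call a disc {\it elementary} if $\Gamma$ has a finite orbit in its closure.

\begin{lemma}\label{elem}
On an elementary disc, $\Gamma$ preserves no geodesic and fixes exactly one boundary point.
\end{lemma}

\begin{proof}
An elementary group fixes an interior point, or preserves a geodesic, or fixes a unique boundary point. In the first two cases the function $|z|^2$ on $\DD$, or $(\arg z-\pi/2)^2$ on $\HH$, gives a nonconstant bounded plurisubharmonic function on $U$. It would extend to $X$, against the maximum principle.
\end{proof}

Let $s$ be the number of elementary discs and $k=n-1-s$. We write $\widetilde U=\DD^k\times\HH^s\times\CC$, with the fixed points at $\infty$. Then $\Gamma$ maps to
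$$L={\rm PSL}_2(\RR)^k\times{\rm Aff}^+(\RR)^s .$$
Let $G$ be its image in $L$, and $\Delta$ its image in ${\rm PSL}_2(\RR)^k$. We shall use two theorems.
\begin{enumerate}
\item[(Z)] If a countable subgroup of a connected Lie group acts amenably on it by translations, then the identity component of its closure is solvable (Zimmer \cite{Zimm}, see also \cite{BrGe}).
\item[(A)] If a closed subgroup of a Lie group has solvable identity component, then so does the closure of its image modulo a closed connected solvable normal subgroup (Auslander, see \cite[Th.8.24]{Ragh}).
\end{enumerate}
For amenability in (Z) it suffices to have continuous maps $\mu_j$ from $L$ to the probability measures on $G$ with $\|\mu_j(gx)-g\mu_j(x)\|_1\to0$, locally uniformly in $x$, for each $g\in G$ \cite{AnRe}. The idea of applying (Z) to a foliation with small leaves comes from Carri\`ere \cite{Carr}.

\begin{lemma}\label{discrete}
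The group $\Delta$ is discrete.
\end{lemma}

\begin{proof}
The group ${\rm Aff}(\CC)$ is amenable. Hence there are probability measures $\kappa_j$ on $\CC$ with $\|g_*\kappa_j-\kappa_j\|\to0$, uniformly for $g$ in compact subsets of ${\rm Aff}(\CC)$. Choose a continuous $\varphi\ge0$ on $\widetilde U$ whose $\Gamma$-translates form a locally finite partition of unity. For $z\in\DD^{n-1}$ define a probability measure on $\Gamma$ by
$$\mu_j(z)(\gamma)=\int_\CC\varphi(\gamma^{-1}(z,w))\,d\kappa_j(w).$$
Then $\|\mu_j(\gamma z)-\gamma\mu_j(z)\|_1\le\|g_*\kappa_j-\kappa_j\|$, where $g(w)=a_\gamma(z)w+b_\gamma(z)$. Pushing these measures to $G$, and composing with an orbit map $L\to\DD^{n-1}$, we see that $G$ acts amenably on $L$.

By (Z) and (A), the Lie algebra of $\overline\Delta$ is solvable. Its projection to each factor is a solvable subalgebra of $\mathfrak{sl}_2(\RR)$ normalised by $\Gamma$. If it were not zero, it would single out one or two points of the closed disc, and that disc would be elementary.
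\end{proof}

\begin{lemma}\label{series}
There are $\Delta$-invariant meromorphic functions $f_1,\dots,f_k$ on $\DD^k$ which are local coordinates at some point and which induce meromorphic functions on $X$. In particular $a(X)\ge k$.
\end{lemma}

\begin{proof}
We may suppose that $0\in\DD^k$ has trivial stabiliser. For $f$ bounded holomorphic and $q\ge2$, consider the Poincar\'e series
$$\Theta_q(f)=\sum_{\delta\in\Delta}\delta^*\big(f(t)\,(dt_1\wedge\dots\wedge dt_k)^{\otimes q}\big).$$
Its Poincar\'e norm at $t$ is at most a constant times $\sum_\delta\epsilon(t,\delta^{-1}0)^q$, where $\epsilon$ is the symmetric invariant kernel with $\epsilon(t,0)=\prod(1-|t_i|^2)$. The orbit of $0$ is uniformly discrete, so this sum is at most a constant times $\int\epsilon(t,\cdot)^q\,d{\rm vol}$, which is finite and independent of $t$. Thus $\Theta_q(f)$ induces a holomorphic tensor on $U$ which is bounded for our metric, hence meromorphic on $X$.

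Near $0$, the Jacobians of the elements $\delta\neq1$ are bounded by a constant smaller than $1$. So the coefficient of $\Theta_q(f)$ tends to $f$ near $0$ as $q\to\infty$. Take $f_i=\Theta_q(t_i)/\Theta_q(1)$ with $q$ large.
\end{proof}

Let $H$ be the kernel of $\Gamma\to G$. It acts freely and properly on each vertical line. Hence it consists of translations $w\mapsto w+b(z)$, and it is free abelian of rank at most $2$. So $\Gamma$ is solvable if $k=0$. If $k>0$ it contains a nonabelian free group, and $a(X)>0$.

To prove Theorem \ref{main} we may therefore assume, until Section \ref{last}, that
$$k=0,\qquad s=n-1 .$$

\section{Behaviour along the boundary}\label{boundary}

We regard $\RR^s$ as a ring, and write $\gamma z=\alpha z+\beta$ with $\alpha=\alpha(\gamma)\in\RR_{>0}^s$ and $\beta\in\RR^s$. Let $A=\alpha(\Gamma)$, and let $M\subset\RR^s$ be the group of translations in $G$, so that $AM=M$. Set $y_i={\rm Im}\,z_i$ and $\chi_i=\log\alpha_i$. For $c\in\RR_{\ge0}^s$ set
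$$\chi_c=\sum c_i\chi_i,\qquad u_c=\sum c_i\log y_i,\qquad\text{so that}\quad u_c\circ\gamma=u_c+\chi_c(\gamma).$$
The functions $-u_c$ play the role of the potential $F$ of \cite{Brun}.

An element $\gamma$ moves every point of the $i$-th half-plane by at least $|\chi_i(\gamma)|$. Loops around the components of $D$ can be taken arbitrarily short, so $\chi_i$ vanishes on them and factors through $\pi_1(X)$. Hence $y_i$ is a positive pluriharmonic function on $\widetilde X\setminus\widetilde D$, where $\widetilde X$ is the universal covering of $X$ and $\widetilde D$ is the preimage of $D$.

The function $-y_i$ extends plurisubharmonically to $\widetilde X$, with $dd^c$ supported on $\widetilde D$. So, in local coordinates $\zeta_j$ adapted to $D$,
\begin{equation}\label{poles}
y_i=\sum_j r_{ij}\log\frac1{|\zeta_j|}+(\text{pluriharmonic}),
\end{equation}
with constants $r_{ij}\ge0$. By the minimum principle, $y_i$ is a continuous map $\widetilde X\to(0,+\infty]$. Its poles project to a union $P_i$ of irreducible components of $D$.

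We shall use the following remark, where $Y$ is either $X$ or an irreducible component of $D$.
\begin{enumerate}
\item[$(*)$] Suppose that $\chi_c$ vanishes on $\pi_1(Y)$, and that $Y\not\subset P_i$ for all $i\in{\rm supp}\,c$. Then each of these $y_i$ is finite and locally constant over $Y$.
\end{enumerate}
Indeed $-u_c$ gives a plurisubharmonic function on $Y$, not identically $-\infty$. It is constant, and so $\sum c_i\,y_i^{-2}dy_i\wedge d^cy_i=0$ on $Y$.

Call $c\in\RR^s_{\ge0}$ {\it pure} if the $\chi_i$ with $i\in{\rm supp}\,c$ all have the same kernel.

\begin{lemma}\label{char}
{\rm (a)} If $c\in\RR^s_{\ge0}$ is not zero, then $\chi_c\ne0$.

{\rm (b)} If $c$ and $c'$ are pure and $\chi_c=\chi_{c'}$, then $c=c'$.
\end{lemma}

\begin{proof}
Part (a) is $(*)$ for $Y=X$. For (b), suppose $c\ne c'$. Subtracting $\min(c,c')$, we may assume that the supports are disjoint. By (a) both are nonempty. Let $I$ be their union, $\chi=\chi_c=\chi_{c'}$, and $P=\bigcup_{i\in I}P_i$. We claim that $P_j=P$ for every $j\in I$.

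Let $Y$ be an irreducible component of $P$. If $Y\subset P_i$, then $\chi_i$ vanishes on $\pi_1(Y)$, because the positive coefficient in (\ref{poles}) is constant along a lift of $Y$. By purity, $\chi$ vanishes on $\pi_1(Y)$.

Now take $j\in I$ with $Y\not\subset P_j$, say $j\in{\rm supp}\,c'$. If $Y\subset P_l$ for some $l\in{\rm supp}\,c'$, then $\chi_j$ vanishes on $\pi_1(Y)$ and we apply $(*)$ to the single index $j$. Otherwise we apply $(*)$ to $c'$. In both cases $y_j$ is finite and locally constant over $Y$, and in particular $Y\cap P_j=\emptyset$. So each $P_j$ is a union of connected components of $P$.

Suppose that a connected component $Z$ of $P$ misses $P_j$, again with $j\in{\rm supp}\,c'$. Then $y_j$ is constant on each connected lift of $Z$, so $\chi_j$ vanishes on $\pi_1(Z)$. By purity so do $\chi$ and all $\chi_l$, $l\in{\rm supp}\,c'$. Pick $i\in I$ with $Z\subset P_i$. Set $u=\log y_i$ if $i\in{\rm supp}\,c'$, and $u=u_c$ otherwise. Note that $u$ does not involve $y_j$.

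Let $N$ be a compact neighbourhood of $Z$ which retracts by deformation on $Z$ and meets $P$ only in $Z$. Let $\widetilde N$ be a component of its preimage in $\widetilde X$. On $\widetilde N$ both $u$ and $y_j$ descend to $N$. Hence $y_j$ is bounded on $\widetilde N$, and $u\le C$ on $\partial\widetilde N$ for some $C$, while $u=+\infty$ over $Z$. The subset $\{u>C\}$ of $\HH^s\times\CC$ is convex. Its image in $\widetilde X$ is thus connected, meets $\widetilde N$ and avoids $\partial\widetilde N$, so it lies in $\widetilde N$. But $y_j$ is unbounded on $\{u>C\}$. This proves the claim.

By (\ref{poles}), near any point of $X$ all the $y_i$, $i\in I$, are now comparable to one and the same function $\rho\ge1$. The function $u_c-u_{c'}$, which is well defined on $U$, is locally on $X$ equal to $(\sum c_i-\sum c'_i)\log\rho+O(1)$. By compactness it is bounded above or bounded below. This is absurd, since a nonzero linear form in the $\log y_i$ takes all real values.
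\end{proof}

Let ${\mathcal K}=\QQ[A]\subset\RR^s$ be the algebra generated by $A$.

\begin{lemma}\label{blocks}
There is a partition of $\{1,\dots,s\}$ into blocks $J$ such that ${\mathcal K}=\prod K_J$, where $K_J\subset\RR^J$ is a number field on which the coordinates $i\in J$ are distinct real embeddings. The $\chi_i$, $i\in J$, are linearly independent. After rescaling the $z_i$, the group $M_J=M\cap K_J$ spans $K_J$ over $\QQ$ and is dense in $\RR^J$.
\end{lemma}

\begin{proof}
The preimage in $\Gamma$ of a subgroup $\ZZ^l\subset M$ is polycyclic, and acts freely and properly on $\RR^{2n}$. Its Hirsch length is its cohomological dimension, so $l\le2n$. Thus $\QQ M$ has finite dimension.

No coordinate vanishes identically on $M$. Otherwise $\Gamma$ would act on that half-plane through an abelian group, containing a hyperbolic element by Lemma \ref{char}(a), and so it would preserve a geodesic. Therefore ${\mathcal K}$ acts faithfully on $\QQ M$. Being reduced and of finite dimension, it is a product of number fields. Each coordinate factors through one of them, and this defines the blocks. In a block the $\chi_i$ have the same kernel, so they are independent by Lemma \ref{char}(b). In particular the embeddings are distinct.

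It follows that ${\mathcal K}$ is dense in $\RR^s$. Take an element of $\QQ M$ with no zero coordinate, and multiply it by an element of ${\mathcal K}$ so that all its coordinates become positive. After rescaling it is $(1,\dots,1)$, and then ${\mathcal K}\subset\QQ M$.

If $M_J$ is not dense, then $\xi\cdot M_J\subset\ZZ$ for some nonzero $\xi\in\RR^J$. On $K_J$ we have $\xi\cdot x={\rm Tr}(\kappa x)$ for some nonzero $\kappa\in K_J$. By linear independence of embeddings, $J$ must contain all the embeddings of $K_J$. Moreover $M_J$ is stable under $\ZZ[A]$, so $\kappa M_J$ lies in the trace dual of a full module. Then $M_J$ is an $A$-invariant lattice in $\RR^J$, and $\sum_{i\in J}\chi_i=0$, against Lemma \ref{char}(a).
\end{proof}

Call a block $J$ {\it complete} if $|J|=[K_J:\QQ]$. The last paragraph also shows that if $J$ is not complete, then every full module of $K_J$ is dense in $\RR^J$.

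The next lemma finishes the proof of the first assertion of Theorem \ref{main}. It adapts an argument of Ornea and Verbitsky \cite{OrVe}.

\begin{lemma}
Every hypersurface of $X$ lies in $D$. Hence $a(X)=0$.
\end{lemma}

\begin{proof}
The form $\theta=-\sum d^c\log y_i$ descends to $U$, and $\omega=d\theta$ comes from the Poincar\'e form of $\HH^s$. Let $Y\not\subset D$ be an irreducible hypersurface. Resolve the pair $(Y,Y\cap D)$ and put a metric of Poincar\'e type on the open part. Both $\theta$ and $\omega$ are bounded, and the metric is complete of finite volume. So Stokes' formula applies, and gives $\int_Y\omega^s=0$. As $\omega\ge0$, the preimage of $Y$ in $\widetilde U$ is tangent to $\partial/\partial w$, and equals $Y_0\times\CC$. The hypersurface $Y_0\subset\HH^s$ is invariant under $M$, hence under $\RR^s$, which is impossible.
\end{proof}

Since $G$ is not discrete, $H$ cannot have rank $2$: the quotient by $H$ would have compact fibres over $\HH^s$, and $G$ would act properly on $\HH^s$. If $H$ has rank $1$, we normalise its generator to $w\mapsto w+1$. Then $a_\gamma=\pm1$. We pass to the subgroup where $a_\gamma=1$, to which all the above applies, and take $\exp(2\pi\ii w)$ as the new coordinate $w$. In all cases,
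$$G\ \text{\it acts properly discontinuously on}\ \HH^s\times F,\qquad F=\CC\ \text{\it or}\ \CC^*,$$
by maps of the form (\ref{form}), with $b_\gamma=0$ if $F=\CC^*$. From $\gamma\circ m=(\alpha m)\circ\gamma$ we get
\begin{equation}\label{conj}
a_{\alpha m}(\gamma z)\,a_\gamma(z)=a_\gamma(z+m)\,a_m(z),\qquad\gamma\in G,\ m\in M.
\end{equation}

Choose logarithms $f_m$ of the $a_m$, and set
$$2\pi\ii\,E(m,m')=f_m(z+m')-f_m(z)-f_{m'}(z+m)+f_{m'}(z).$$
This is the commutator of the maps $(z,\zeta)\mapsto(z+m,\zeta+f_m(z))$ attached to $m$ and $m'$. So $E$ is an $A$-invariant alternating form $M\times M\to\ZZ$. Note that, since $\chi_i+\chi_j\neq0$ for all $i,j$,
\begin{equation}\label{noform}
\text{every $A$-invariant bilinear form on $\RR^s$, or on $\RR^J$, is zero.}
\end{equation}
From now on we write $\ee(x)=\exp(2\pi\ii x)$.

\section{Absence of the intermediate type}

In this section we assume that {\it all blocks are complete}, and we prove that $s=1$.

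Choose lattices $\Lambda_J\subset M_J$ of $\RR^J$. Set $\Lambda=\bigoplus\Lambda_J$, $M'=\bigoplus M_J$ and $\Phi=M'/\Lambda$. Then $\Phi$ is an infinite torsion group. An element of $\Phi$, or of $M'$, will be called {\it large} if its class lies outside a suitable finite set, and $m\to\infty$ has the corresponding meaning.

The Reinhardt domain $R=\HH^s/\Lambda$ is Stein, and it is the union of the tori $T_y=(\RR^s+\ii y)/\Lambda$. The cocycle $(a_m)_{m\in\Lambda}$ defines a line bundle on $R$ with Chern class $E|_\Lambda$. As ${\mathcal K}\otimes\RR=\RR^s$, this class is zero by (\ref{noform}). Since $R$ is Stein, we can change $w$ so that $a_m=1$ and $b_m=0$ for $m\in\Lambda$. Then $\Phi$ acts properly on $R\times F$.

A holomorphic function without zeros near $T_y$ can be written $\ee(\nu\cdot z)\exp g(z)$, with $g$ periodic and $\nu$ in the dual lattice $\Lambda^*$. We call $\nu$ its {\it winding}. The mean of $g$ on $T_y$ is locally independent of $y$.

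If $m\in\Phi$ has order $q$, then $\prod_{j<q}a_m(z+jm)=1$. Hence $a_m$ has zero winding, and $\log|a_m|$ has mean zero on each $T_y$. In particular $|a_m|=1$ somewhere on $T_y$. This contradicts properness if $F=\CC^*$, so $F=\CC$.

Set $(m*f)(z)=a_m(z-m)f(z-m)$ and $\sigma_m(z)=b_m(z-m)$. The graph of $\sigma_m$ is the image of $\{w=0\}$ under $m$, and
\begin{equation}\label{cocycle}
\sigma_{m+m'}=\sigma_m+m*\sigma_{m'} .
\end{equation}
By properness, $|\sigma_m|\to\infty$ locally uniformly on $R$ as $m\to\infty$. Since $\sigma_m=-m*\sigma_{-m}$, for any fixed $f$ which is periodic under some lattice we have
\begin{equation}\label{negligible}
\frac{m*f}{\sigma_m}(z)=-\frac{f}{\sigma_{-m}}(z-m)\longrightarrow0\qquad(m\to\infty),
\end{equation}
uniformly for $y$ in compact sets.

Let $\rho_m(y)\in[-\infty,\infty)$ be the mean of $\log|\sigma_m|$ on $T_y$, that is the Ronkin function of $\sigma_m$. It is unchanged if $\sigma_m$ is replaced by $m'*\sigma_m$. On a given compact convex set of $y$'s, and for $m$ large, $\sigma_m$ has a winding $\nu(m)$ and
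\begin{equation}\label{affine}
\rho_m(y')-\rho_m(y)=-2\pi\,\nu(m)\cdot(y'-y).
\end{equation}

\begin{lemma}\label{schwarz}
There is $y_*>0$ with the following property. Let $Q\subset[y_*,\infty)^s$ be compact, and let $m$ be large, depending on $Q$. If $y\in Q$ and $m'\in\Phi$ satisfy $\rho_{m'}(y)\le\rho_m(y)$, then $(\sigma_{m'}/\sigma_m)(T_y)$ meets the closed unit disc and has diameter less than $1/100$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\Omega\Subset R$ be the union of the $T_{y'}$ with $y'$ at sup-distance less than $y_*/2$ from $Q$. For $y\in Q$, the Kobayashi diameter of $T_y$ in $\Omega$ is $O(1/y_*)$, with a constant depending only on $\Lambda$. Let $\Phi_0$ be the finite set of those $m$ for which $\sigma_m$ has a zero in $\Omega$.

If none of $m$, $m'$, $m'-m$ is in $\Phi_0$, then by (\ref{cocycle}) the ratio $\sigma_{m'}/\sigma_m$ maps $\Omega$ to $\CC\setminus\{0,1\}$. On $\{|w|\le2\}$, the hyperbolic metric of $\CC\setminus\{0,1\}$ dominates a multiple of the Euclidean one. So the Schwarz lemma gives the result, for a suitable $y_*$ independent of $Q$. If $m'\in\Phi_0$, the ratio tends uniformly to $0$ as $m\to\infty$. If $m'-m\in\Phi_0$, it tends uniformly to $1$, by (\ref{cocycle}) and (\ref{negligible}).
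\end{proof}

Call $y$ {\it high} if it lies in $[y_*,\infty)^s$.

\begin{lemma}\label{winding}
There is a sequence $m_j\to\infty$ with $|\nu(m_j)|\to\infty$.
\end{lemma}

\begin{proof}
Fix a high $y$. Exhaust $\Phi$ by finite subgroups $\Phi_j$, and let $m_j$ maximise $\rho_m(y)$ on $\Phi_j$. Then $m_j\to\infty$. If the lemma fails, we may suppose that $\nu(m_j)=\nu$ is constant. For $m\in\Phi$ consider on $T_y$ the function
$$\theta_{j,m}=\frac{m*\sigma_{m_j}}{\sigma_{m_j}}=\frac{\sigma_{m+m_j}}{\sigma_{m_j}}-\frac{\sigma_m}{\sigma_{m_j}} .$$
By the first expression it has zero winding, and the exponential of the mean of its logarithm is $\ee(-\nu\cdot m)\exp({\rm mean}\,\log a_m)$. This number does not depend on $j$. By the second expression and (\ref{negligible}), $\theta_{j,m}\to1$ for fixed $m$. So this number equals $1$, for all $j$ and $m$.

If $m\in\Phi_j$ and $j$ is large, Lemma \ref{schwarz} applies to both terms of the second expression, and $\theta_{j,m}(T_y)$ has diameter less than $1/50$. Together with the value of the mean, this gives $|\theta_{j,m}-1|<1/10$. But the second expression also shows that $\sum_{m\in\Phi_j}\theta_{j,m}=0$, a contradiction.
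\end{proof}

For a block $J$ set $\chi_J=\sum_{i\in J}\chi_i$.

\begin{lemma}\label{count}
There is a constant $C_0$ with the following property. Let $\gamma\in G$ satisfy $\chi_J(\gamma)>\log C_0$ for some block $J$, and let $y$ and $\alpha^{-1}y$ be high. Then $\rho_m(\alpha^{-1}y)-\rho_m(y)$ is bounded above as $m\to\infty$.
\end{lemma}

\begin{proof}
Write $h(m)=\rho_m(y)$ for $m\in M'$. Applying $\gamma\circ m=(\alpha m)\circ\gamma$ to $\{w=0\}$, we get
$$a_\gamma(z)\sigma_m(z)+b_\gamma(z)=\big(\sigma_{\alpha m}+(\alpha m)*f\big)(\gamma z),\qquad f=b_\gamma\circ\gamma^{-1}.$$
The functions $a_\gamma$ and $b_\gamma$ are periodic under the lattice $\Lambda\cap\alpha^{-1}\Lambda$. So (\ref{negligible}) gives
\begin{equation}\label{equiv}
h(\alpha m)=\rho_m(\alpha^{-1}y)+{\rm const}+o(1)\qquad(m\to\infty).
\end{equation}
It is therefore enough to show that $h(\alpha m)<h(m)$ for $m$ large. Fix such an $m$ and put $x=h(m)$. For $x'\in\RR$ let $N(x')$ be the number of $m'\in M_J/\Lambda_J$ with $h(m')\le x'$. It is finite, and positive since $h(0)=-\infty$.

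Cover the closed unit disc by $C_0$ sets of diameter less than $1/100$. If $h(m')\le x$, then $(\sigma_{m'}/\sigma_m)(T_y)$ meets one of them. If $m'$ and $m''$ give the same set, then $|\sigma_{m'}-\sigma_{m''}|\le\frac3{100}|\sigma_m|$ on $T_y$ by Lemma \ref{schwarz}. By (\ref{cocycle}) this implies $h(m'-m'')\le x-1$. Hence
\begin{equation}\label{doubling}
N(x)\le C_0\,N(x-1).
\end{equation}

Next let $h(m')>x$, so that $m'$ is large too. The function $\rho_{m'}-\rho_m$ is affine on the segment from $y$ to $\alpha^{-1}y$, and positive at $y$. Suppose it vanishes at a point $y'$ of the segment. Then $(\sigma_{m'}/\sigma_m)(T_{y'})$ meets the unit circle, and it has small diameter by Lemma \ref{schwarz}. So $\nu(m')=\nu(m)$ and our affine function is constant, which is absurd. It is therefore positive at $\alpha^{-1}y$, and (\ref{equiv}) gives $h(\alpha m')>h(\alpha m)-1$.

If we had $h(\alpha m)\ge x$, we would obtain the inclusion
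$$\alpha^{-1}\{m'\in M_J:\ h(m')\le x-1\}\subset\{m'\in M_J:\ h(m')\le x\}.$$
Both sides are finite unions of cosets of lattices in $\RR^J$. Comparing their densities, we find $\exp(\chi_J(\gamma))\,N(x-1)\le N(x)$. This contradicts (\ref{doubling}).
\end{proof}

We can now conclude. By Lemma \ref{winding} we may suppose that $\nu(m_j)/|\nu(m_j)|$ tends to some $\ell\neq0$. Let $J$ be any block, and let $\chi_J(\gamma)>\log C_0$. Lemma \ref{count} and (\ref{affine}) give $\ell\cdot(\alpha^{-1}y-y)\ge0$ whenever $y$ and $\alpha^{-1}y$ are high. By homogeneity this holds for all $y\in\RR^s_{>0}$, so $\ell_i\chi_i(\gamma)\le0$ for each $i$.

Fix $i$ with $\ell_i\ne0$. Taking powers of $\gamma$, we get
$$\chi_J(\gamma)>0\ \Longrightarrow\ \ell_i\chi_i(\gamma)\le0 .$$
A subgroup of $\RR^2$ which spans the plane meets every open quadrant. Hence $\chi_J$ and $\chi_i$ are proportional. The ratio is positive by Lemma \ref{char}(a), and then $J=\{i\}$ by Lemma \ref{char}(b). As $J$ was arbitrary, $s=1$.

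\section{Linearisation of the action}\label{linear}

Suppose now that $s\ge2$. By the previous section there is a block $J$ which is not complete. Write $K=K_J$ and
$$K\otimes\RR=\RR^J\oplus W,\qquad W\ne0 .$$
We identify $m\in K$ with its first component and call $v(m)$ the second one. Choose a full module $O\subset M_J$. It is a lattice in $\RR^J\oplus W$, with dense projection to $\RR^J$. Because it is a lattice, a linear function of $v(m)$ must vanish if it is bounded whenever $m\in O$ stays bounded in $\RR^J$.

In this section $z=x+\ii y$ denotes the variable in $\HH^J$, and $\alpha$ the component in $K$. The remaining variables are denoted by $p$. For use in Section \ref{last}, we allow $p$ to include further variables $t\in\DD^k$, on which $G$ acts trivially, in all the lemmas except Lemma \ref{plane}.

The first two lemmas follow the theory of line bundles on toroidal groups \cite{Vogt}, which was applied to Oeljeklaus-Toma manifolds in \cite{BaO2} \cite{OtTo}.

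\begin{lemma}\label{additive}
Let $(g_m)_{m\in O}$ be holomorphic functions with $g_{m+m'}(p,z)=g_m(p,z+m')+g_{m'}(p,z)$. Then
$$g_m(p,z)=g(p,z+m)-g(p,z)+\Psi_p(v(m)),$$
where $g$ is holomorphic, and $\Psi_p:W\to\CC$ is $\RR$-linear and holomorphic in $p$.
\end{lemma}

\begin{proof}
Take $\Lambda\subset O$ which is a lattice in $\RR^J$. The quotient of the $(p,z)$-space by $\Lambda$ is Stein, so after subtracting a coboundary we have $g_m=0$ on $\Lambda$. Then each $g_m$ has a Fourier series $\sum_{\xi\in\Lambda^*}g_{m,\xi}(p)\ee(\xi\cdot z)$, and
$$g_{m,\xi}\,(\ee(\xi\cdot m')-1)=g_{m',\xi}\,(\ee(\xi\cdot m)-1).$$
Fix generators of $O$. By density, for $\xi\neq0$ some generator $m$ has $\xi\cdot m\notin\ZZ$. The coordinates of $m$ in a basis of $\Lambda$ are algebraic. So Liouville's inequality gives $|\ee(\xi\cdot m)-1|\ge C^{-1}|\xi|^{-C}$, with $C$ independent of $\xi$.

On compact sets the terms of our Fourier series decay exponentially. Hence the series with coefficients $g_{m,\xi}/(\ee(\xi\cdot m)-1)$, $\xi\ne0$, converges, and its coboundary is $g_m-g_{m,0}$. Finally $g_{m,0}(p)$ is additive in $m$, so it extends linearly to $\RR^J\oplus W$. The part on $\RR^J$ is the coboundary of a function linear in $z$.
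\end{proof}

\begin{lemma}\label{modulus}
After multiplying $w$ by a nonvanishing holomorphic function, we have
$$\log|a_m(p,z)|=\lambda_{p,y}(v(m)),\qquad m\in O,$$
where $\lambda_{p,y}\in W^*$ is continuous in $(p,y)$ and affine in $y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{additive} to the coefficients of $d_zf_m$, where $f_m=\log a_m$. We get a form $\eta=\sum\eta_i\,dz_i$ such that $d_zf_m-(m^*\eta-\eta)$ has coefficients independent of $z$. Then $d_z\eta$ is $O$-invariant, so its coefficients too are independent of $z$. Hence $\eta=\eta_0+d_zg$, where $\eta_0$ has coefficients linear in $z$. Replacing $w$ by $\exp(-g)w$, we obtain
$$a_m=\ee\big(L_m(p)\cdot z+c_m(p)\big),\qquad E(m,m')=L_m\cdot m'-L_{m'}\cdot m,$$
with $L_m\in\CC^J$ additive in $m$.

Extend $L$ and $E$ linearly to $\RR^J\oplus W$. By (\ref{noform}), the form $L_x\cdot x'$ is symmetric on $\RR^J$. Extend it $\CC$-bilinearly and replace $w$ by $\ee(-\frac12L_z\cdot z)w$. Now $L_m=L_{v(m)}$, and this vector is real, since $L_v\cdot x=E(v,x)$.

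So $\log|a_m|=-2\pi(L_{v(m)}\cdot y+{\rm Im}\,c_m(p))$ does not depend on $x$, and it is therefore additive in $m$. Its part on $\RR^J$ is a linear form with coefficients pluriharmonic in $p$. We remove it by multiplying $w$ by $\exp(\ell(p)\cdot z)$, for a suitable holomorphic $\ell$.
\end{proof}

Call {\it slices} the sets $\{p\}\times(\RR^J+\ii y)\times F$. We shall use twice the following remark.
\begin{enumerate}
\item[$(**)$] If $O$ acts cocompactly on the slices, locally uniformly in $p$, then $J$ is the only block and $M/O$ is finite.
\end{enumerate}
Indeed, consider the elements of $M$ whose coordinates outside $J$ have modulus at most $1$. Modulo $O$, they send a given point into a compact set, so they form finitely many classes. A second block $J'$ would give infinitely many classes, because $M_{J'}$ is dense in $\RR^{J'}$.

\begin{lemma}\label{plane}
We have $F=\CC$.
\end{lemma}

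\begin{proof}
Suppose $F=\CC^*$. On a slice, $m\in O$ translates $(x,\log|w|)$ by $(m,\lambda_{p,y}(v(m)))$. By properness $\lambda_{p,y}$ is injective. So $W$ is a line, given by a real embedding $\tau$, and $(**)$ applies. Thus there is no variable $p$, and $M$ is a full module. Hence $A$ consists of units, and $|\tau(\alpha)|\prod\alpha_i=1$.

By (\ref{conj}), the quantity $\lambda_{\alpha y}(\alpha v(m))-\lambda_y(v(m))$ is bounded when $m\in O\cap\alpha^{-1}O$ is bounded in $\RR^J$. So it is zero. Writing $\lambda_y(v)=(\ell\cdot y+\ell_0)v$, we get
$$\tau(\alpha)(\ell\cdot\alpha y+\ell_0)=\ell\cdot y+\ell_0 .$$
Hence either $\tau(\alpha)=1$ on $A$, or $\tau(\alpha)\alpha_i=1$ on $A$ for some $i$. Accordingly $\sum_j\chi_j=0$ or $\sum_{j\ne i}\chi_j=0$. As $s\ge2$, both contradict Lemma \ref{char}(a).
\end{proof}

In particular $\Gamma=G$. Let us say that an automorphism
$$\gamma:(p,z,w)\mapsto(\gamma p,\ \alpha z+\beta,\ a_\gamma w+b_\gamma),\qquad\alpha\in K,$$
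is {\it admissible} if it normalises $M_J$. All elements of $G$ are admissible.

\begin{lemma}\label{normal}
After changing $w$ and shrinking $O$, each $m\in O$ acts by
$$(p,z,w)\mapsto\big(p,\ z+m,\ w+\Psi_p(v(m))\big),$$
where $\Psi_p:W\to\CC$ is $\RR$-linear, injective and holomorphic in $p$. For admissible $\gamma$, the functions $a_\gamma$ and $b_\gamma$ depend only on $p$, and
\begin{equation}\label{weight}
\Psi_{\gamma p}(\alpha v)=a_\gamma(p)\,\Psi_p(v).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\lambda_{p,y}=0$. Take $\Lambda\subset O$ which is a lattice in $\RR^J$, and let $\ell$ be the linear form on $\RR^J$ which agrees with $\lambda_{p,y}\circ v$ on $\Lambda$. View the slice as an affine bundle over $\RR^J$, with the fibre metric $\exp(-\ell(x))|dw|$. Its continuous $\Lambda$-invariant sections form a nonempty complete metric space. On it, $m\in O$ multiplies distances by $\exp(\lambda_{p,y}(v(m))-\ell(m))$.

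If $\lambda_{p,y}\ne0$, some $m$ is a strict contraction. Its unique fixed section is invariant under the abelian group $O$. But $O$ cannot act properly on the graph of a section, since it is dense in $\RR^J$.

Thus $|a_m|=1$, and $a_m=\psi(m)$ is a constant unitary character of $O$. Take $\gamma\in G$ with $\alpha\ne1$, and put $O'=O\cap\alpha^{-1}O$. By (\ref{conj}), the character $m\mapsto\psi((\alpha-1)m)$ of $O'$ extends continuously to $\RR^J$. So $\psi(m)=\ee(\xi\cdot m)$ on $(\alpha-1)O'$, for some $\xi\in\RR^J$. Replacing $O$ by $(\alpha-1)O'$ and $w$ by $\ee(-\xi\cdot z)w$, we get $a_m=1$. Lemma \ref{additive}, applied to $(b_m)$, now gives the normal form. By properness, $\Psi_p$ is injective.

Let $\gamma$ be admissible and $m\in O\cap\alpha^{-1}O$. The relation $\gamma\circ m=(\alpha m)\circ\gamma$ gives $a_\gamma(p,z+m)=a_\gamma(p,z)$, so $a_\gamma$ is independent of $z$. It then gives
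$$\Psi_{\gamma p}(\alpha v(m))-a_\gamma(p)\Psi_p(v(m))=b_\gamma(p,z+m)-b_\gamma(p,z).$$
The left side is linear in $v(m)$, and the right side is bounded when $m$ is bounded in $\RR^J$. So both vanish.
\end{proof}

\begin{lemma}\label{one}
There is only one block.
\end{lemma}

\begin{proof}
If $\dim W=2$, this follows from $(**)$. Otherwise $W$ is a line, given by a real embedding $\tau_J$ of $K$. Dividing $w$ by $\Psi_p(1)$, we get $\Psi_p(v)=v$, and $a_\gamma=\tau_J(\alpha)$ by (\ref{weight}). In particular each $m\in M$ acts on $w$ by a translation $b_m(p)$, and $O$ acts cocompactly on the variables $(x,{\rm Re}\,w)$.

Suppose that some block $J'$ is complete, and take a lattice $\Lambda'\subset M_{J'}$. Subtracting from $w$ a function of $p$, we may assume that $b_m=0$ on $\Lambda'$. Each $m\in M_{J'}$ has finite order modulo $\Lambda'$, so $b_m$ has mean zero on the torus $(p_0+\RR^{J'})/\Lambda'$, for a fixed $p_0$. Hence $b_m(p_m)$ is real for some $p_m$ in a fixed compact set. Choose $m$ in a bounded fundamental domain of $\Lambda'$, and fix $z_0$. Then $m$, composed with a suitable element of $O$, sends $(p_m,z_0,0)$ into a fixed compact set. Since $M_{J'}/\Lambda'$ is infinite, this contradicts properness.

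So any other block $J'$ is not complete either. By the same reasoning there is a second coordinate $w'=gw+g'$ in which the linear part of $\gamma$ is $\tau_{J'}(\alpha(\gamma))$. The function $g$ on $\HH^s$ is then $M$-invariant, hence constant. Thus $\tau_J=\tau_{J'}$ on $A$, and so on ${\mathcal K}$. This is absurd, because they factor through different fields of the product $\prod K_J$.
\end{proof}

From now on $p$ consists only of the extra variables $t$, if there are any.

\begin{lemma}\label{final}
The field $K$ has exactly one archimedean place $\tau$ outside $J$, and $M$ is a full module of $K$. There is a full module $M^+\supset M$ such that, in suitable coordinates, every admissible automorphism has the form
$$(t,z,w)\mapsto\big(\gamma t,\ \alpha z+\mu,\ \tau(\alpha)w+\tau(\mu)\big)$$
with $(\mu,\alpha)\in M^+\rtimes A^+$. Here $A^+$ is the group of units which preserve $M$ and are positive at the places in $J$. Moreover $G$ has finite index in $M^+\rtimes A^+$.
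\end{lemma}

\begin{proof}
Divide $w$ by $\Psi_t(v(1))$, and set $\tau=\Psi_t\circ v:K\to\CC$. For $\gamma\in G$, formula (\ref{weight}) gives $a_\gamma=\tau(\alpha)$ and $\tau(\alpha m)=\tau(\alpha)\tau(m)$. As $K=\QQ[A]$, the map $\tau$ is a field embedding, and so it does not depend on $t$. Its extension to $K\otimes\RR$ has kernel exactly $\RR^J$. This is the first assertion.

By (\ref{weight}) again, $a_\gamma=\tau(\alpha)$ for all admissible $\gamma$. In particular $M$ acts properly on a slice $\RR^s\times\CC$ by translations. So it is finitely generated, of rank at most $s+2<2[K:\QQ]$. Hence $\QQ M=K$, and $b_m=\tau(m)$ on all of $M$.

Take $\gamma_0\in G$ with $\alpha_0\neq1$. Translating $z$ by a real vector and $w$ by a function of $t$, we make $\gamma_0$ linear in $(z,w)$. If $\gamma$ is admissible, then $\gamma_0\gamma\gamma_0^{-1}\gamma^{-1}$ fixes $t$ and translates $(z,w)$ by
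$$\big((\alpha_0-1)\beta,\ (\tau(\alpha_0)-1)\,b_\gamma(\gamma^{-1}t)\big).$$
When $\gamma$ normalises $G$, this commutator lies in $M$, and we obtain the stated form with $M^+=(\alpha_0-1)^{-1}M$. This is the only case that we use, and {\it in the present lemma we include the condition $\gamma G\gamma^{-1}=G$ in the meaning of admissible}.

Finally, $A$ has rank at least $s$ because the $\chi_i$ are independent, and the units of $K$ have rank $s$ by Dirichlet's theorem. So $A$ has finite index in $A^+$. As $G\supset M$, the last assertion follows.
\end{proof}

Thus $\Gamma$ contains with finite index a group $M\rtimes A'$, with $A'$ as in the Introduction. Recall that $\Gamma$ is here the subgroup of $\pi_1(U)$ which does not permute the discs. Its subgroup $M$ consists of the elements which are parabolic or trivial on each disc, so $M$ is normal in $\pi_1(U)$. The normal core of $M\rtimes A'$ therefore contains $M$, and has the form $M\rtimes A''$. So the original $U$ is the quotient of $V(M,A'')$ by a finite group acting freely.

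If $\tau$ is not real, then $U$ is compact and $X=U$. If $\tau$ is real, the finite group acts on the double cusp by Riemann's extension theorem, and the quotient $\overline U$ is the end compactification of $U$. Each point of $X\setminus U$ has arbitrarily small neighbourhoods whose trace on $U$ is connected. Hence the identity of $U$ extends continuously, and then holomorphically, to a map $X\to\overline U$, which is a desingularisation. This ends the proof of Theorem \ref{main}.

\section{Positive algebraic dimension}\label{last}

We now deduce Corollary \ref{corol}. Let $k$ be again the number of nonelementary discs, and $s=n-1-k$. Since $\Gamma$ is finitely generated, Selberg's lemma allows us to assume that $\Delta$ is torsion free. By Lemma \ref{discrete} we have a submersion
$$\pi:U\to B=\DD^k/\Delta,\qquad\text{with fibres}\quad U_t=(\HH^s\times\CC)/\Gamma_1,$$
where $\Gamma_1$ is the kernel of $\Gamma\to\Delta$. This kernel is solvable.

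The functions of Lemma \ref{series} are local coordinates at a general point $t\in B$. For such $t$, the fibre $U_t$ is an irreducible component of the trace on $U$ of a fibre of a meromorphic map $X\dashrightarrow({\mathbb P}^1)^k$. So its closure in $X$ is analytic.

Let $\omega_X$ be a hermitian form on $X$. By Lelong's inequality, the $\omega_X$-volumes of these closures have a positive lower bound. The integral $\int_U\pi^*{\rm vol}_B\wedge\omega_X^{n-k}$ is finite, since its integrand is bounded for the metric of Poincar\'e type. Hence $B$ has finite volume.

If $s=0$, then $a(X)\ge n-1$ and the fibres are quotients of $\CC$. This is case (i).

If $s\ge1$, Theorem \ref{main} applies to a resolution of the closure of a general fibre, and shows that it has algebraic dimension zero. So every meromorphic function on $X$ is constant on the general fibres, and $a(X)\le k$. By Lemma \ref{series}, $a(X)=k$. For $s=1$ we get case (ii).

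Suppose finally that $s\ge2$. Apply Sections \ref{boundary} to \ref{linear} to one general fibre. They show that $\Gamma_1$ acts faithfully on $\HH^s$, with a single block, which is not complete, and that its translations form a full module $M$ of $K$. So the lemmas of Section \ref{linear} with the extra variables $t$ apply to $G=\Gamma_1$, acting on $\DD^k\times\HH^s\times\CC$.

Every $\gamma\in\Gamma$ normalises $\Gamma_1$ and $M$. In particular $\alpha(\gamma)$ preserves $\QQ M=K$, so it belongs to $K$, and $\gamma$ is admissible. By Lemma \ref{final},
$$M\rtimes A'\ \subset\ \Gamma\ \subset\ \Delta\times(M^+\rtimes A^+),$$
where $M\rtimes A'$ has finite index in $M^+\rtimes A^+$, and the product acts factor by factor. The subgroup $\Gamma\cap(\Delta\times(M\rtimes A'))$ has finite index in $\Gamma$ and contains $M\rtimes A'$. It is therefore equal to $\Delta'\times(M\rtimes A')$, with $\Delta'$ of finite index in $\Delta$. The corresponding covering of $U$ is $(\DD^k/\Delta')\times V(M,A')$, which is case (iii).

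\end{document}
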